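\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title[Countable powers of productively Lindel\"of spaces]{A short proof of the Medini--Zdomskyy theorem on productively Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Medini and Zdomskyy proved from the Continuum Hypothesis that $X^\omega$ is Lindel\"of whenever $X$ is a productively Lindel\"of space of countable tightness. Their argument rests on Alster's theorem, which gives the same conclusion for productively Lindel\"of spaces of weight at most $\omega_1$. We give a short proof of both results from textbook facts. The proof also shows that this theorem of Alster does not need the Continuum Hypothesis.
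\end{abstract}

\maketitle

\section{Introduction}

A space $X$ is called \emph{productively Lindel\"of} when its product with each Lindel\"of space is Lindel\"of, and \emph{powerfully Lindel\"of} when $X^\omega$ is Lindel\"of. The results discussed here are partial answers to the following question.

\begin{question}[Michael]
Must a productively Lindel\"of space be powerfully Lindel\"of?
\end{question}

The basic partial answer comes from \cite{alster}.

\begin{theorem}[Alster]\label{alster}
Under $\CH$, productively Lindel\"of spaces of weight at most $\omega_1$ are powerfully Lindel\"of.
\end{theorem}

Still under $\CH$, Tall and Tsaban \cite[Theorem 1.4]{talltsaban} replaced the bound on the weight by the assumption that $X$ is sequential, and Burton and Tall \cite[Lemma 3.3]{burtontall} replaced it by $\ell(X^\omega)\leq\omega_1$. The first of these results was then extended in \cite[Theorem 4.3]{medinizdomskyy}.

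\begin{theorem}[Medini, Zdomskyy]\label{main}
Under $\CH$, productively Lindel\"of spaces of countable tightness are powerfully Lindel\"of.
\end{theorem}

The proof in \cite{medinizdomskyy} uses elementary submodels and a network construction based on work of De la Vega to reach the theorem of Burton and Tall, which in turn depends on Theorem \ref{alster}. Most of the difficulty lies in that last theorem. Alster obtains it through an intermediate property: a cover by $G_\delta$ sets has a countable subcover, provided that each compact set lies in one of its members. Aurichi and Zdomskyy \cite[Section 3]{aurichizdomskyy} simplified the verification of this property. Their proof uses the Menger game, together with the theorem that productively Lindel\"of spaces are Menger if there is a Michael space.

We prove Theorem \ref{main} without using any of these results or tools. The simplification comes from bypassing Alster's property and working in the countable power from the start. If $X\subseteq[0,1]^{\omega_1}$ is Lindel\"of, then each point of the cube outside $X$ leaves the projections of $X$ at some countable level. We sort \emph{sequences} of points according to which term leaves first. One application of productive Lindel\"ofness disposes of each of the countably many cases (Lemma \ref{shrink}), and compactness does the rest. A recursion of length $\omega_1$ then handles countable tightness.

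As a by-product, Theorem \ref{alster} holds in $\ZFC$ (see Theorem \ref{weight}). Whether it requires $\CH$ is recorded as unknown in \cite[Section 1]{talltsaban}, and we know of no earlier answer.

\section{Notation and terminology}

As in \cite{engelking} and \cite{medinizdomskyy}, Lindel\"of spaces are assumed to be regular and $\mathsf{T}_1$, so they are Tychonoff. A space has \emph{countable tightness} if each point in the closure of a set lies in the closure of a countable subset of that set. We write $\ell(X)\leq\kappa$ if all open covers of $X$ have subcovers of size at most $\kappa$. Let $I=[0,1]$. A \emph{cozero box} in $X^\omega$ is a product $\prod_{i\in\omega}V_i$ of cozero subsets of $X$, only finitely many of which differ from $X$. When $X$ is Tychonoff, the cozero boxes form a base for $X^\omega$.

We use the following standard facts (see \cite{engelking}).
\begin{itemize}
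\item The product of a second-countable regular space and a compact Hausdorff space is Lindel\"of.
\item The Lindel\"of property, and hence the productive Lindel\"of property, passes to closed subspaces and to regular continuous images.
\item If $(p_\alpha:\alpha<\omega_1)$ is a sequence in a Lindel\"of space, then there is a point all of whose neighborhoods contain $p_\alpha$ for uncountably many $\alpha$.
\item Tychonoff spaces of weight at most $\omega_1$ embed in $I^{\omega_1}$.
\item Separable regular spaces have weight at most $\cccc$.
\end{itemize}

\section{Spaces of weight at most $\omega_1$}

This section takes place in $\ZFC$. Two of its ingredients are borrowed. Building a Lindel\"of test space by isolating the points of a concentrated set is Michael's method (see \cite{michael}). The first level at which a point leaves the projections of $X$, and the Lindel\"of property of sets that depend on countably many coordinates, both appear in the treatment of Alster's theorem in \cite[Section 3]{aurichizdomskyy}.

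Let $C=I^{\omega_1}$, and fix a productively Lindel\"of $X\subseteq C$. If $c\in C\setminus X$, then countably many of the open sets $\{x\in X:x(\xi)\neq c(\xi)\}$, for $\xi<\omega_1$, cover $X$. So we can define
$$
r(c)=\min\{\alpha<\omega_1: c\res\alpha\neq x\res\alpha\textrm{ for all }x\in X\}.
$$
For $c\in X$, set $r(c)=\omega_1$. For $y=(y_i:i\in\omega)\in C^\omega$, set $\rho(y)=\min_{i\in\omega}r(y_i)$, so that $\rho(y)=\omega_1$ exactly when $y\in X^\omega$. For $\gamma<\omega_1$ and $n\in\omega$, let
$$
H_\gamma=\{y\in C^\omega:\rho(y)>\gamma\}
\quad\textrm{and}\quad
Y_n=\{y\in C^\omega:r(y_n)=\rho(y)\}.
$$
The sets $H_\gamma$ decrease and contain $X^\omega$, while the sets $Y_n$ cover $C^\omega$. Call a subset of $C^\omega$ \emph{large} if it meets every $H_\gamma$.

\begin{lemma}\label{cylinder}
The subspaces $H_\gamma$ and $H_\gamma\cup Y_n$ of $C^\omega$ are Lindel\"of.
\end{lemma}
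\begin{proof}
The restriction $c\res\gamma$ determines whether $r(c)\leq\gamma$ and, if so, the value of $r(c)$. Hence $(y_i\res\gamma:i\in\omega)$ determines whether $\rho(y)\leq\gamma$ and, if so, whether $y\in Y_n$. Each of the two sets is therefore the product of a subspace of the second-countable space $(I^\gamma)^\omega$ with the compact space $(I^{\omega_1\setminus\gamma})^\omega$.
\end{proof}

\begin{lemma}\label{shrink}
If $K\subseteq C^\omega\setminus X^\omega$ is large and compact, and $n\in\omega$, then $K\setminus Y_n$ contains a large compact set.
\end{lemma}
\begin{proof}
Suppose not. For each $\alpha<\omega_1$, pick $y^\alpha\in K\cap H_\alpha$. Since $r(y^\alpha_n)>\alpha$, there is $x_\alpha\in X$ with $x_\alpha\res\alpha=y^\alpha_n\res\alpha$. Let
$$
T=(K\cap Y_n)\cup\{y^\alpha:\alpha<\omega_1\},
$$
with the subspace topology refined by making the points of $T\setminus Y_n$ isolated. These points become clopen and the others keep their neighborhood bases, so $T$ is regular.

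To see that $T$ is Lindel\"of, let $\WW$ be an open cover of $T$. Cover $K\cap Y_n$ by a family $\UU$ of open subsets of $C^\omega$, the trace of each on $T$ being contained in a member of $\WW$. The compact set $K\setminus\bigcup\UU$ is disjoint from $Y_n$, so by assumption it misses some $H_\gamma$. Thus $\UU$ covers $K\cap(H_\gamma\cup Y_n)$, and by Lemma \ref{cylinder} so do countably many members of $\UU$. This set contains all of $T$ except possibly the countably many $y^\alpha$ with $\alpha<\gamma$. Hence $\WW$ has a countable subcover.

It follows that $X\times T$ is Lindel\"of. Take $(x,y)\in X\times T$ all of whose neighborhoods contain $(x_\alpha,y^\alpha)$ for uncountably many $\alpha$. For each $\xi<\omega_1$ we have $x_\alpha(\xi)=y^\alpha_n(\xi)$ whenever $\alpha>\xi$, so $x(\xi)=y_n(\xi)$ by continuity. Thus $y_n=x\in X$, that is, $r(y_n)=\omega_1$. On the other hand, $\rho(y)<\omega_1$ because $y\in K$. So $y\notin Y_n$, and $y$ is isolated in $T$. But then $y=y^\alpha\in H_\alpha$ for uncountably many $\alpha$, which contradicts $\rho(y)<\omega_1$.
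\end{proof}

\begin{theorem}\label{weight}
Every productively Lindel\"of space $X$ of weight at most $\omega_1$ is powerfully Lindel\"of.
\end{theorem}
\begin{proof}
We may assume that $X\subseteq C$. Let $\UU$ be a family of open subsets of $C^\omega$ that covers $X^\omega$, and let $K_0=C^\omega\setminus\bigcup\UU$. If $K_0$ were large, Lemma \ref{shrink} would give large compact sets $K_{n+1}\subseteq K_n\setminus Y_n$ for $n\in\omega$. By compactness they would have a common point, and this point would belong to no $Y_n$, which is impossible. So $\UU$ covers some $H_\gamma$. By Lemma \ref{cylinder}, countably many members of $\UU$ cover $H_\gamma\supseteq X^\omega$.
\end{proof}

We also need a version for covers, which is analogous to \cite[Lemma 6.1]{medinizdomskyy}.

\begin{corollary}\label{boxes}
Let $Z$ be productively Lindel\"of. Then every cover $\UU$ of $Z^\omega$ by at most $\omega_1$ cozero boxes has a countable subcover.
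\end{corollary}
\begin{proof}
Choose a continuous $f=(f_\xi:\xi<\omega_1):Z\longrightarrow I^{\omega_1}$ such that every factor of every member of $\UU$ has the form $\{z\in Z:f_\xi(z)>0\}$. Each member of $\UU$ is then the preimage of an open set under the induced surjection $Z^\omega\longrightarrow f[Z]^\omega$. These open sets cover $f[Z]^\omega$, which is Lindel\"of by Theorem \ref{weight}. Pull back a countable subcover.
\end{proof}

In particular, a productively Lindel\"of space $Z$ with $\ell(Z^\omega)\leq\omega_1$ is powerfully Lindel\"of. Under $\CH$, this is the theorem of Burton and Tall.

\section{Countable tightness}

What remains is a standard closing-off argument, which takes the place of the elementary submodels of \cite{talltsaban} and \cite{medinizdomskyy}. The only use of $\CH$ is to bound the weight of separable subspaces.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be productively Lindel\"of and of countable tightness. Suppose that $\UU$ is a cover of $X^\omega$ by cozero boxes with no countable subcover. We choose points $x^\alpha\in X^\omega$ and countable families $\UU_\alpha\subseteq\UU$ by recursion on $\alpha<\omega_1$. At stage $\alpha$, the space
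$$
Z_\alpha=\cl(\{x^\beta_i:\beta<\alpha,\ i\in\omega\})
$$
is productively Lindel\"of and separable, so it has weight at most $\cccc=\omega_1$. By Theorem \ref{weight}, some countable $\UU_\alpha\subseteq\UU$ covers $Z_\alpha^\omega$. Let $x^\alpha$ be a point of $X^\omega$ that is not covered by the countable family $\bigcup_{\beta\leq\alpha}\UU_\beta$.

Let $Z=\bigcup_{\alpha<\omega_1}Z_\alpha$. Each countable subset of $Z$ lies in a single $Z_\alpha$, and this has two consequences. First, $Z$ is closed in $X$ by countable tightness, so it is productively Lindel\"of. Second, $\bigcup_{\alpha<\omega_1}\UU_\alpha$ covers $Z^\omega$. Applying Corollary \ref{boxes} to the traces of these boxes on $Z^\omega$, we find $\alpha<\omega_1$ such that $\bigcup_{\beta\leq\alpha}\UU_\beta$ covers $Z^\omega$. Since $x^\alpha\in Z^\omega$, this contradicts the choice of $x^\alpha$.
\end{proof}

\end{document}
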